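# Sharp asymptotics of the velocity diagram for discrete reaction-diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the velocity $c(\sigma)$ of traveling waves for fully nonlinear discrete reaction-diffusion equations with a constant force $\sigma\in(\sigma^-,\sigma^+)$. Al Haj and Monneau proved that $c$ is continuous and monotone, with finite limits $c^\pm$. They asked how it behaves near $\sigma^\pm$ and near the plateau $c=0$. Near $\sigma^\pm$ we obtain sharp asymptotics for arbitrary real shifts. A smooth nondegenerate nonlinearity, as in the Frenkel-Kontorova model, gives a square root law. A nonlinearity with a corner gives a power law for pushed waves and a logarithmic law for pulled waves. Near the plateau the answer depends on the arithmetic of the shifts. We prove a linear lower bound for commensurate shifts and a polynomial one for almost all shifts, and show that no lower bound holds for all shifts.

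## 1 Introduction

### 1.1 General motivation

A dislocation in the overdamped Frenkel-Kontorova chain is described by a monotone solution of
$$c\phi'(z)=\phi(z+1)-2\phi(z)+\phi(z-1)-\beta\cos(2\pi\phi(z))+\sigma,\qquad\beta>0. \tag{1.1}$$
The relation between the force $\sigma$ and the velocity $c$ is its mobility law. More generally, take distinct real shifts $r_0=0,r_1,\dots,r_N$, write $u[z]=(u(z+r_i))_{0\le i\le N}$, and consider
$$c\phi'(z)=F(\phi[z])+\sigma. \tag{1.2}$$
Building on [2], Al Haj and Monneau [1] showed that the possible pairs $(\sigma,c)$ form a monotone graph over an interval $(\sigma^-,\sigma^+)$, completed by two vertical half-lines. They left open the precise behavior of this graph near $\sigma^\pm$ and near the boundary of the plateau $c=0$.

For the classical reaction-diffusion equation, the profile solves a planar ODE and the analogous questions near $\sigma^\pm$ are well studied. A square root law corresponds to the quadratic tangency in the saddle-node separatrix-loop bifurcation [17]. When the nonlinearity has a corner, lowering $\sigma$ acts like a cut-off. The logarithmic shift of a pulled front under a cut-off was predicted by Brunet and Derrida [7] and proved in [5, 11]; see [6] for branching random walks. The power law for pushed fronts appears in [4, 14]. Derrida [10] computed, on a solvable model, a factor $1/4$ at the transition between the two regimes. Thus the form of the laws below is not new. Our contribution is to prove them for (1.2), where there is no phase plane. We use adjoint solutions and Laplace transforms in the spirit of Mallet-Paret [15]. For fast decay and uniqueness of pushed fronts in related equations, see [18].

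Near the plateau, Carpio and Bonilla [9] derived a square root law by formal asymptotics, and Fáth [12] found a logarithmic law for a discontinuous nonlinearity. See also [16] for ergodic media. The dependence of the plateau on the rationality of the shifts is known as crystallographic pinning [8, 13].

### 1.2 Main results

Let $E=(1,\dots,1)$, $f(u)=F(uE)$, $r^*=\max|r_i|$ and $\theta\in(0,1)$. We keep the assumptions of [1].

**Assumption (A).** $F$ is Lipschitz on $\mathbb R^{N+1}$, with constant $\Lambda$ for the sup norm, and non-decreasing in $X_i$ for $i\ge1$. It satisfies $F(X+E)=F(X)$ and is $C^1$ near each point $uE$ with $u\in(0,1)\setminus\{\theta\}$.

**Assumption (B).** $f'>0$ on $(0,\theta)$ and $f'<0$ on $(\theta,1)$.

Put $\sigma^+=-f(0)$ and $\sigma^-=-f(\theta)$, and let $m_\sigma\in[\theta-1,0]$ solve $f(m_\sigma)+\sigma=0$. A *traveling wave* is a non-decreasing solution of (1.2) going from $m_\sigma$ to $m_\sigma+1$. The equation is understood almost everywhere, which is equivalent to the viscosity sense [1, Lemma 2.3].

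We use the following facts from [1, Theorem 1.1]. For $\sigma\in(\sigma^-,\sigma^+)$ a traveling wave exists and its velocity $c(\sigma)$ is unique. The function $c$ is continuous and non-decreasing, has finite limits $c^\pm$ at $\sigma^\pm$, and satisfies
$$dc/d\sigma\ge\kappa|c|\quad\text{for some }\kappa>0. \tag{1.3}$$
A traveling wave $\Phi$ for $(\sigma^+,c^+)$ with $\Phi(0)=1/2$ is called a *critical wave*. The transformation
$$(\phi,F,r_i,c,\sigma)\mapsto\big(\theta-\phi(-\cdot),\,-F(\theta E-\cdot),\,-r_i,\,-c,\,-\sigma\big) \tag{1.4}$$
preserves (A) and (B) and exchanges the two ends of the diagram, so we only discuss $\sigma^+$.

Under (A) and (B) alone, $c(\sigma)$ may tend to $c^+$ arbitrarily slowly (Proposition 7.1). We therefore add some regularity at one point.

**Assumption (R).** The coupling $G(X)=F(X)-f(X_0)$ is $C^{1,1}$ near $X=0$. For some $\rho>0$, $f$ is $C^{1,1}$ on $[-\rho,0]$ and on $[0,\rho]$.

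Set $a_i=\partial_iG(0)$, so that $\sum_{i=0}^Na_i=0$, and
$$\mu=f'(0^+),\qquad\nu=-f'(0^-),\qquad P(\lambda)=\mu+\sum_{i=0}^Na_ie^{\lambda r_i},\qquad c_*=\inf_{\lambda>0}\frac{P(\lambda)}\lambda.$$

**Assumption (C).** Either $c^+>0$ and $a_j>0$ for some $j$ with $r_j>0$, or $c^+<0$ and $\partial_jF$ has a positive lower bound on $[-1,1]^{N+1}$ for some $j$ with $r_j<0$.

For linear $G$, (C) just means $c^+\ne0$. Indeed, $f+\sigma$ takes both signs along a wave, so a wave with $c\ne0$ needs some $a_j>0$ with $cr_j>0$.

Under (C), the function $\Delta(\lambda)=c^+\lambda-P(\lambda)$ is strictly concave and tends to $-\infty$ at $+\infty$. If $c^+>c_*$, it has two zeros $0\le\lambda_-<\lambda_+$, with $\lambda_-=0$ exactly when $\mu=0$. If $c^+=c_*$ and $\mu>0$, it has a double zero $\lambda_*=\lambda_\pm>0$.

**Theorem 1.1 (Behavior of the velocity near $\sigma^+$).** *Assume (A), (B), (R), (C), and put $\delta=|m_\sigma|$. Then $c^+\ge c_*$, and the following holds as $\sigma\uparrow\sigma^+$.*

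**1 - Pushed case: $c^+>c_*$.** *Let*
$$\Gamma(\delta)=\begin{cases}\delta&\text{if }\mu=\nu=0,\\ \delta|\ln\delta|&\text{if }\mu=0<\nu,\\ \delta^{1-\lambda_-/\lambda_+}&\text{if }\mu>0.\end{cases}$$
*Then $(c^+-c(\sigma))/\Gamma(\delta)$ stays between two positive constants. If $G\in C^1(\mathbb R^{N+1})$, this ratio converges.*

**2 - Pulled case: $c^+=c_*$ and $\mu>0$.** *We have*
$$c^+-c(\sigma)\sim\frac{\Theta^2\lambda_*P''(\lambda_*)}{2\ln^2\delta},$$
*where $\Theta=\pi/2$ if some critical wave is $O(e^{\lambda_*z})$ at $-\infty$, and $\Theta=\pi$ otherwise.*

**3 - Remaining case: $c^+=c_*$ and $\mu=0$.** *This is impossible if $G$ is linear, or if $(f(u)-f(0))/u^3\to\infty$ as $u\downarrow0$.*

The inequality $c^+\ge c_*$ goes back to [3]. Note that $\delta\sim(\sigma^+-\sigma)/\nu$ when $\nu>0$. For smooth equations with $c^+>0$, Assumption (C) can be dropped.

**Theorem 1.2 (Square root law).** *Assume (A), (B), $F\in C^2$, $f''(0)>0$ and $c^+>0$. Then the critical wave $\Phi$ is unique, and*
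$$c^+-c(\sigma)\sim\frac{c^+-\sum_ia_ir_i}{\int_{\mathbb R}\psi\Phi'}\,\sqrt{\frac{2(\sigma^+-\sigma)}{f''(0)}}\qquad\text{as }\sigma\uparrow\sigma^+.$$
*The prefactor is positive and finite. Here $\psi$ is the unique solution of*
$$-c^+\psi'(z)=\sum_i\partial_iF(\Phi[z-r_i])\,\psi(z-r_i)$$
*with $\psi(-\infty)=1$ that decays exponentially at $+\infty$.*

This applies to (1.1) for every $\beta>0$, since $c^+>0$ there [1, Proposition 6.1].

Inequality (1.3) gives no lower bound on $|c|$ near the plateau $\mathcal Z=\{\sigma\in[\sigma^-,\sigma^+]:c(\sigma)=0\}$, where $c(\sigma^\pm):=c^\pm$. Our last result provides one.

**Theorem 1.3 (Behavior of the velocity near the plateau).** *Assume only (A) and (B).*

*(i) If all $r_i$ lie in $\ell\mathbb Z$ with $\ell>0$, then*
$$c(\sigma_2)-c(\sigma_1)\ge\ell(\sigma_2-\sigma_1)\quad\text{whenever }\sigma_1<\sigma_2\text{ and }c(\sigma_1)c(\sigma_2)>0.$$

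*(ii) For almost every $(r_1,\dots,r_N)$, every $F$ with $\mathcal Z\ne\emptyset$ and every $p>N$, there is $\kappa>0$ such that $|c(\sigma)|\ge\kappa\operatorname{dist}(\sigma,\mathcal Z)^p$.*

*(iii) There is an $F$ with $N=2$ with the following property. For every increasing function $\Omega:(0,1)\to(0,\infty)$, there are shifts for which $\sigma_0=\max\mathcal Z<\sigma^+$ and $c(\sigma_n)\le\Omega(\sigma_n-\sigma_0)$ along a sequence $\sigma_n\downarrow\sigma_0$.*

Parts of the question in [1] remain open. We give no asymptotics in case 3 of Theorem 1.1, nor when (C) fails, apart from Theorem 1.2. Near the plateau we obtain lower bounds rather than equivalents, and we do not know the best exponent in (ii).

### 1.3 Organization of the paper

Section 2 collects linear tools. Section 3 gives estimates on the waves that are uniform as $\sigma\uparrow\sigma^+$. Section 4 derives an exact identity for $c^+-c(\sigma)$. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6. The Appendix contains two examples.

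## 2 Useful results

Unless stated otherwise, functions are locally Lipschitz and differential relations hold almost everywhere. An operator
$$\mathcal Lu=cu'-\sum_{i=0}^Nb_i(z)u(z+r_i)$$
is *admissible* if $c\ne0$, $b_i\in L^\infty$, and $b_i\ge0$ for $i\ge1$. Its adjoint $\mathcal L^*\psi=-c\psi'-\sum_i(b_i\psi)(z-r_i)$ is admissible, with shifts $-r_i$. Differentiation gives Green's formula
$$\psi\mathcal Lu-u\mathcal L^*\psi=\mathcal F',\qquad\mathcal F(z)=c\psi(z)u(z)-\sum_i\int_{z-r_i}^zb_i(s)\psi(s)u(s+r_i)\,ds. \tag{2.1}$$
Writing $u_\pm=\max(\pm u,0)$, we also have Kato's inequality $\mathcal Lu_+\le\mathbf 1_{\{u>0\}}\mathcal Lu$.

Changing one variable at a time gives $F(X)-F(Y)=\sum b_i(X_i-Y_i)$. The $b_i$ are difference quotients of $F$, or Dini derivatives when $X_i=Y_i$. We call this *linearizing*; it produces admissible operators.

**Lemma 2.1 (Maximum principles).** *Let $\mathcal L$ be admissible.*

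*(i) If $u\ge0$, $\mathcal Lu\ge0$ and $u(z_0)=0$, then $u=0$ on the half-line $c(z-z_0)\le0$. If also $\inf b_j>0$ for some $j$ with $cr_j>0$, then $u\equiv0$.*

*(ii) Let $J$ be open and $J^*=\overline J+[-r^*,r^*]$. Let $W>0$ on $J^*$ satisfy $\mathcal LW>0$ in $J$. Suppose that $\mathcal Lu\le0$ in $J\cap\{u>0\}$, that $u\le0$ on $J^*\setminus J$, and that $\limsup u/W\le0$ at infinity in $J$. Then $u\le0$ in $J$.*

**Proof of Lemma 2.1.** In (i) we have $cu'+Cu\ge0$, which gives the first claim. On the half-line, $\mathcal Lu\ge0$ then forces $u(z+r_j)=0$, and we iterate.

If (ii) fails, $u/W$ has a maximum $k>0$ at some $z_0\in J$. Then $y=kW-u\ge0$ vanishes at $z_0$ and satisfies $cy'+Cy>0$ nearby. So $y$ changes sign at $z_0$, which is absurd. ∎

**Lemma 2.2 (Exponential asymptotics).** *Let $\mathcal L$ be admissible with constant coefficients, let $\mathcal Le^{\lambda z}=0$ with $\lambda\in\mathbb R$, and let $\kappa>0$. There are $\kappa',C>0$ with the following property. If $|u|\le e^{\lambda z}$ and $|\mathcal Lu|\le e^{(\lambda+\kappa)z}$ for $z\le0$, then $|e^{-\lambda z}u-k|\le Ce^{\kappa'z}$ for $z\le0$, for some constant $k$.*

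**Proof of Lemma 2.2.** After conjugating by $e^{\lambda z}$, we may assume $\lambda=0$, so that $\sum b_i=0$. The symbol $d(\zeta)=c\zeta-\sum b_ie^{\zeta r_i}$ equals $c\zeta+O(1)$ in vertical strips. On the imaginary axis its real part is $\sum_{i\ge1}b_i(1-\cos(r_i\operatorname{Im}\zeta))$, and where this vanishes we have $d(\zeta)=c\zeta$. Hence $0$ is the only zero of $d$ in some strip $|\operatorname{Re}\zeta|\le\kappa'<\kappa$.

Let $\chi$ be a smooth cut-off, equal to $1$ for $z\le-r^*-1$ and to $0$ for $z\ge-r^*$. Then $g=\mathcal L(\chi u)$ satisfies $|g|\le Ce^{\kappa z}\mathbf 1_{z\le0}$. The two-sided Laplace transform of $\chi u$ is $\hat g/d$ on $\operatorname{Re}\zeta=-\kappa'$. Move the inversion contour to $\operatorname{Re}\zeta=\kappa'$. The new integral is $O(e^{\kappa'z})$ by Cauchy-Schwarz and Plancherel. The residue is a polynomial in $z$, which is constant because $u$ is bounded. ∎

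Put $\mathcal L_0^cu=cu'-\mu u-\sum a_iu(\cdot+r_i)$ and $\mathcal L_0=\mathcal L_0^{c^+}$. The next lemma is our substitute for the phase plane.

**Lemma 2.3 (Reduction to a second order ODE).** *Let $\lambda_1,\lambda_2$ be two zeros of $c\lambda-P(\lambda)$, counted with multiplicity. Suppose they are real, or complex conjugate with $|\operatorname{Im}\lambda_1|r^*<\pi$. Let $\mathcal D=(\partial_z-\lambda_1)(\partial_z-\lambda_2)$, and let $S$ solve $\mathcal DS=0$, $S(0)=0$, $S'(0)=1$. Then*
$$K_cu(z)=\sum_{i\ge1}a_i\int_0^{r_i}S(r_i-s)u(z+s)\,ds$$
*has a nonnegative kernel, and $\mathcal DK_cu=-\mathcal L_0^cu$ for $u\in C^1$.*

**Proof of Lemma 2.3.** The kernel is nonnegative because $S(t)$ has the sign of $t$ for $|t|\le r^*$. For smooth $u$ and fixed $z$, let $h$ solve $\mathcal Dh=0$ with the Cauchy data of $u$ at $z$. Then
$$(u-h)(z+r)=\int_0^rS(r-s)\,\mathcal Du(z+s)\,ds.$$
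Since $\mathcal L_0^ch=0$, we get $-\mathcal L_0^cu(z)=K_c\mathcal Du(z)=\mathcal DK_cu(z)$. The general case follows by approximation. ∎

We write $K$ for the operator associated with $c^+$ and $\lambda_\pm$.

## 3 Uniform estimates on the traveling waves

In Sections 3 to 5 we assume (A), (B), (R), (C) and, without loss of generality, $f(0)=0$. We use $\delta=-m_\sigma$ as a small parameter and write
$$c=c(\sigma),\qquad\gamma=c^+-c.$$
By (1.3), $\gamma>0$. The letters $C,\kappa$ denote positive constants independent of $\delta$.

Let $\phi$ be a traveling wave and $v=\phi+\delta$, translated so that $v(0)=1/2$. Then $v$ goes from $0$ to $1$ and
$$cv'=F_\delta(v[z]),\qquad F_\delta(X)=F(X-\delta E)-f(-\delta),\qquad F_\delta(0)=0.$$
By (R), $F(X)-\max(\mu X_0,-\nu X_0)$ is $C^{1,1}$ near $0$. Hence, on $[0,1]^{N+1}$,
$$\begin{aligned}F(X)&=\mu X_0+\sum a_iX_i+O(|X|^2),\\ (F-F_\delta)(X)&=(\mu+\nu)\min(X_0,\delta)+O(\delta|X|).\end{aligned} \tag{3.1}$$

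The functions $v$ are bounded in $C^{1,1}$, and $f>0$ on $(0,1)$. So every sequence $\delta\to0$ has a subsequence along which $v$ converges to a critical wave in $C^1_{loc}$. By monotonicity the convergence of $v$ is uniform on $\mathbb R$.

**Lemma 3.1 (Harnack inequality).** *We have $v>0$, $v(z+r^*)\le Cv(z)$ and $v'\le Cv$. The same holds for each critical wave $\Phi$, and $\Phi'>0$.*

**Proof of Lemma 3.1.** If $c^+<0$, monotonicity gives $|c|v'=-F_\delta(v[z])\le\Lambda v$.

If $c^+>0$, then (C) and monotonicity give $F_\delta(X)\ge\kappa X_j-\Lambda X_0$ on $[0,1]^{N+1}$. Integrating the equation over $[z-r_j/2,z]$ yields $v(z+r_j/2)\le Cv(z)$. We iterate this and use the equation to bound $v'$. The case $\delta=0$ covers $\Phi$.

Differentiating the equation gives $c^+\Phi''\ge-\Lambda\Phi'$, with an extra term $\kappa\Phi'(z+r_j)$ on the right if $c^+<0$. If $\Phi'$ had a zero, Lemma 2.1(i) would make $\Phi$ constant near $-\infty$. This contradicts $\Phi>0$. ∎

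In particular $K_cv$ is comparable to $v$, and
$$-\mathcal L_0^cv=(\mu+\nu)\min(v,\delta)+O(v^2+\delta v). \tag{3.2}$$

**Lemma 3.2 (Comparison with the linear velocity).** *We have $c^+\ge c_*$, and part 3 of Theorem 1.1 holds.*

**Proof of Lemma 3.2.** Let $\Phi$ be a critical wave.

**Case $\mu>0$.** The bounded function $q=\Phi'/\Phi$ satisfies
$$c^+q=\mu+\sum a_i\exp\Big(\int_z^{z+r_i}q\Big)+o(1)\quad\text{as }z\to-\infty.$$
Average over $(-t,0)$, apply Jensen's inequality and let $t\to\infty$. Any limit point $\lambda\ge0$ of the averages of $q$ satisfies $c^+\lambda\ge P(\lambda)$. Thus $\lambda>0$ and $c^+\ge c_*$.

**Case $\mu=0$.** Now $c_*=\sum a_ir_i$ by convexity. Since $G$ vanishes on the diagonal,
$$G(X)=\sum a_i(X_i-X_0)+O\big(|X|\max_i|X_i-X_0|\big).$$
Put $Y(z)=\sum_{i\ge1}a_i\int_0^{r_i}(r_i-s)\Phi(z+s)\,ds$. This function is increasing and comparable to $\Phi$. Integrating the equation over $(-\infty,z)$ gives
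$$(c^+-c_*)\Phi=Y'+\int_{-\infty}^zf(\Phi)+O(\Phi^2).$$
Letting $z\to-\infty$ shows that $c^+\ge c_*$. If $G$ is linear, there is no error term and $c^+>c_*$. If $c^+=c_*$, then $Y'\le CY^2$ and
$$\int_{-\infty}^zf(\Phi)\le CY^2=2C\int_{-\infty}^zYY'\le C'\int_{-\infty}^z\Phi^3.$$
This excludes $f(u)/u^3\to\infty$. ∎

From now on we are in the pushed or the pulled case. Let $\bar\lambda$ be the positive zero of $\Delta+\mu$. Then $\bar\lambda>\lambda_+$ if $\mu>0$, and $\bar\lambda=\lambda_+>\lambda_-$ if $\mu=0$. Define $L$ and $U_\delta$ by
$$v(-L)=\delta,\qquad U_\delta(x)=v(x-L)/\delta.$$
Note that $L\to\infty$.

**Lemma 3.3 (Decay and inner limit).** *For small $\delta$ the following holds, with $C$ and the threshold on $\delta$ depending on $\eta$.*

*(i) If $0<\eta<\bar\lambda$, then $U_\delta(x)\le Ce^{\eta x}$ for $x\le0$.*

*(ii) In the pushed case, if $\lambda_-<\eta<\lambda_+$, then $v(x)\le Ce^{-\eta(y-x)}v(y)$ for $x\le y\le0$.*

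*(iii) If $\mu>0$, then along subsequences $U_\delta\to U$ in $C^1_{loc}$. With $g=(\mu+\nu)\min(U,1)$, we have*
$$\mathcal L_0U=-g,\qquad KU(x)=\int_{-\infty}^xS(x-s)g(s)\,ds,\qquad B:=\int_{\mathbb R}e^{-\lambda_+s}g\in(0,\infty). \tag{3.3}$$

*(iv) In all cases $v\le Ce^{\kappa z}$ on $\mathbb R$, and $\delta/v\le Ce^{-\kappa(z+L)}$ on $[-L,0]$.*

**Proof of Lemma 3.3.** Linearize $F_\delta(v[z])-F_\delta(0)$ to write the equation as $\mathcal Lv=0$.

**Step 1: proof of (i) and (ii).** For $z<-L$ the coefficients are at most $a_i+O(\delta)$, so $\mathcal Le^{\eta z}>0$ there. As $z\to-\infty$ their sum tends to $f'(-\delta)<0$, so $\mathcal L1>0$ near $-\infty$. Apply Lemma 2.1(ii) with $W=1$ to $v-C_\delta e^{\eta z}$ on a distant half-line. This gives $v=O(e^{\eta z})$ for fixed $\delta$. Since $\eta$ can be increased slightly, $v=o(e^{\eta z})$. Now Lemma 2.1(ii) on $(-\infty,-L)$ with $W=e^{\eta z}$, together with Lemma 3.1, gives (i).

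If $\Delta(\eta)>0$, then $\mathcal Le^{\eta z}>0$ on a half-line $z<-M$ independent of $\delta$. The same argument on $(-\infty,y)$ gives (ii) for $y\le-M$. The other values of $y$ follow by monotonicity.

**Step 2: proof of (iii).** Compactness and the equation for $U$ follow from $U_\delta(0)=1$, Lemma 3.1 and (3.2). By Lemma 2.3, the two sides of the formula for $KU$ differ by a solution of $\mathcal Dh=0$. By (i), $h=O(e^{\eta x})$ at $-\infty$ for some $\eta>\lambda_+$, so $h=0$.

**Step 3: proof of (iv).** If $\mu=0$, use (ii). If $\mu>0$, there is $M_0$ such that $f(s-\delta)-f(-\delta)\ge\kappa s$ for $M_0\delta\le s\le1/2$. Moreover
$$|G(v[z]-\delta E)|\le C\big(v(z+r^*)-v(z-r^*)\big).$$
Integrate the equation over $[x,y]$, where $v(x)\ge M_0\delta$ and $y\le0$. We get $\kappa(y-x)v(x)\le Cv(y)$. So in this range $v$ doubles over every interval of some fixed length.

By (3.3), every limit $U$ is unbounded. Hence $v$ goes from $\delta$ to $M_0\delta$ over an interval of bounded length. Together with (i), this proves (iv). ∎

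## 4 An identity for the velocity

We call a critical wave *steep* if, at $-\infty$, it is $O(e^{\eta z})$ for all $\eta<\lambda_+$ (pushed case) or $O(e^{\lambda_*z})$ (pulled case). In the pushed case a steep wave exists by Lemma 3.3(ii).

**Lemma 4.1 (Uniqueness).** *If a steep critical wave $\Phi$ exists, it is the only critical wave. In particular $v\to\Phi$.*

**Proof of Lemma 4.1.** We use the sliding method. Let $\tilde\Phi$ be a critical wave, $s\ge-1$, and $u=(\Phi-\tilde\Phi(\cdot+s))_+$. On $\{u>0\}$ we have
$$c^+u'\le F(\Phi[z])-F(\Phi[z]-u[z]),$$
which we linearize as $\mathcal Lu\le0$. Uniformly in $s$, the coefficients equal $a_i+\mu\mathbf 1_{i=0}+O(e^{\kappa z})$ at $-\infty$ and tend to $a_i-\nu\mathbf 1_{i=0}$ at $+\infty$.

In the pushed case take $W=e^{\eta z}$ with $\lambda_-<\eta<\lambda_+$. In the pulled case take $W=e^{\lambda_*z}(1+z^2)^{1/4}$, for which $\mathcal L_0W\sim P''(\lambda_*)W/(8z^2)$ as $|z|\to\infty$. In both cases $u=o(W)$, and $\mathcal LW>0$ for $|z|>M$, with $M$ independent of $s$. By Lemma 2.1(ii), the inequality $\Phi\le\tilde\Phi(\cdot+s)$ holds on $\mathbb R$ as soon as it holds on $[-M,M]$.

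It therefore holds for large $s$, and for the least such $s=s_*\ge0$ the graphs touch. If $c^+<0$, they coincide by Lemma 2.1(i), and $s_*=0$.

If $c^+>0$, they coincide on a left half-line, so $\tilde\Phi$ is steep too. Exchanging the roles gives $s'\ge0$ with $\tilde\Phi\le\Phi(\cdot+s')$, again with equality on a left half-line. Strict monotonicity gives $s_*+s'=0$. Thus $s_*=s'=0$ and $\tilde\Phi=\Phi$. ∎

**Proposition 4.2 (Identity for $\gamma$).** *Let $\Phi$ be a steep critical wave. Every sequence $\delta\to0$ has a subsequence along which there are functions $\psi_\delta,R_\delta$ such that*
$$\gamma\int\psi_\delta v'=\int\psi_\delta R_\delta,\qquad R_\delta=(\mu+\nu)\min(v,\delta)+O(\delta v), \tag{4.1}$$
$$\psi_\delta=e^{-\lambda_-z}\big(1+O(e^{\kappa z})\big)\ \text{ for }z<0,\qquad\psi_\delta=O(e^{-\kappa z})\ \text{ for }z>0. \tag{4.2}$$
*Moreover $\psi_\delta\to\psi\ge0$ locally uniformly, and $\mathcal L^*\psi=0$ for an admissible operator $\mathcal L$ with $\mathcal L\Phi'=0$. If $G\in C^1$, then $\mathcal L$ is the linearization of the equation at $\Phi$, and $\psi$ does not depend on the subsequence.*

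**Proof of Proposition 4.2.**

**Step 1: a linear equation for $w=v-\Phi$.** We define an admissible operator $\mathcal L_\delta$, with velocity $c^+$ and coefficients $b_i^\delta$, such that
$$\mathcal L_\delta w=\gamma v'-R_\delta. \tag{4.3}$$
Fix $M$ so large that, for $|z|>M$, the profiles lie in the neighborhoods of $0$ and $E$ where (R) applies. There we linearize $F(v[z])-F(\Phi[z])$ and put $R_\delta=(F-F_\delta)(v[z])$.

For $|z|\le M$, define $h=h(z)$ by $\Phi(z+h)=v(z)-\delta$. Then $h\to0$ uniformly. Linearizing $F(v[z]-\delta E)-F(\Phi[z+h])$ defines $b_i^\delta$ for $i\ge1$. Set
$$b_0^\delta=\frac{c^+\big(\Phi'(z+h)-\Phi'(z)\big)-\sum_{i\ge1}b_i^\delta\big(\Phi(z+h+r_i)-\Phi(z+r_i)\big)}{\Phi(z+h)-\Phi(z)}.$$
Where $h=0$ we use the limit of this quotient, which exists almost everywhere. The coefficient is bounded because $\Phi'$ is positive and Lipschitz. By construction,
$$F(v[z]-\delta E)-F(\Phi[z])=\sum_{i\ge0}b_i^\delta\big(w(z+r_i)-\delta\big).$$
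So (4.3) holds there with $R_\delta=\delta\sum b_i^\delta+f(-\delta)$. In both regions $R_\delta$ has the form stated in (4.1).

We have $\mathcal L_\delta\Phi'\to0$ boundedly almost everywhere. Along a subsequence $b_i^\delta\to b_i$ weakly-$*$, and the limit operator satisfies $\mathcal L\Phi'=0$. If $c^+<0$, then $\inf b_j>0$. If $G\in C^1$, then $b_i=\partial_iG(\Phi[z])$ for $i\ge1$, and $b_0$ is determined by $\mathcal L\Phi'=0$.

**Step 2: an adjoint solution with a jump at $0$.** For $z\le0$ we have $b_i^\delta=a_i+\mu\mathbf 1_{i=0}+O(e^{\kappa z})$. Fix $\eta\in(0,\bar\lambda)$ and put
$$W=e^{-\lambda_-z}(1-e^{\kappa z/2})\ \text{ for }z<0,\qquad W=e^{-\eta z}\ \text{ for }z>0.$$
Since $\Delta(\lambda_--\kappa/2)<0$ and $\Delta(\eta)+\mu+\nu>0$, we have $\mathcal L_\delta^*W>0$ for $|z|>M'$, with $M'>r^*$ independent of $\delta$.

Let $\Lambda'$ be large. Define $\mathcal L_{\delta,n}$ by replacing $b_0^\delta$ with $-\Lambda'$, and the other coefficients with $0$, on $|z|>n$. This decreases the coefficients, so $\mathcal L_{\delta,n}^*W>0$ for $|z|>M'$.

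The operator $(-c^+\partial_z+\Lambda')^{-1}\mathcal L_{\delta,n}^*$ is a compact perturbation of the identity on $L^\infty$. By the Fredholm alternative, there is a bounded $\psi\not\equiv0$ such that $\mathcal L_{\delta,n}^*\psi$ is a multiple, possibly zero, of the Dirac mass at $0$. It is $O(e^{-\Lambda'|z|/|c^+|})$, hence $o(W)$. Lemma 2.1(ii) gives
$$|\psi|\le CW\sup_{|s|\le M'}|\psi(s)|\qquad\text{for }|z|>M'.$$
Normalize this supremum to $1$. The equation gives uniform local Lipschitz bounds on each side of $0$. Letting $n\to\infty$, we obtain $\psi_\delta$ with the same bounds and normalization, and with $\mathcal L_\delta^*\psi_\delta=0$ away from $0$. Lemma 2.2, applied to $\mathcal L_0^*$, gives
$$\psi_\delta=e^{-\lambda_-z}\big(k_\delta+O(e^{\kappa z})\big)\qquad\text{for }z<0.$$

**Step 3: the identity.** Let $u$ be bounded, with $e^{-\lambda_-z}u\to u_\infty$ at $-\infty$. The flux (2.1) of $\psi_\delta$ and $u$ satisfies
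$$\mathcal F(+\infty)=0,\qquad\mathcal F(-\infty)=\Delta'(\lambda_-)\,k_\delta u_\infty. \tag{4.4}$$
For $u=w$ and $u=\Phi'$ the last quantity vanishes. Indeed, $u_\infty=0$ in the pushed case. In the pulled case $\Delta'(\lambda_*)=0$, and $u_\infty$ exists by Lemma 2.2, the equation of $\Phi$ and Lemma 3.3(i).

Since $w(0)=0$, the jump of $\psi_\delta$ does not contribute when $u=w$. Hence $\int\psi_\delta\mathcal L_\delta w=0$, which is (4.1).

**Step 4: sign of the limit.** Along a subsequence, $k_\delta\to k$ and $\psi_\delta\to\psi\not\equiv0$, with $\mathcal L^*\psi=0$ away from $0$. Green's formula with $u=\Phi'$ shows that $\psi$ has no jump, because $\Phi'(0)>0$.

Kato's inequality gives $\mathcal L^*\psi_\pm\le0$, while Green's formula gives $\int\Phi'\mathcal L^*\psi_\pm=0$. So $\mathcal L^*\psi_\pm=0$. By Lemma 2.1(i), each of $\psi_\pm$ is either identically zero or positive near $-\infty$. One of them therefore vanishes. After a change of sign, $\psi\ge0$ and $\psi>0$ near $-\infty$.

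This argument shows that every solution of $\mathcal L^*\psi=0$ that is $O(e^{-\lambda_-z})$ at $-\infty$ and decays exponentially at $+\infty$ has constant sign. These solutions thus form a one-dimensional space.

**Step 5: $k>0$.** Suppose $k=0$, so that $\psi=O(e^{(\kappa-\lambda_-)z})$ at $-\infty$. Take $\lambda\in(\lambda_--\kappa,\lambda_-)$ and $u=(e^{\lambda z}-M_1e^{\lambda_-z})_+$. Then
$$\mathcal Lu\le\mathbf 1_{\{u>0\}}e^{\lambda z}\big(\Delta(\lambda)+O(e^{\kappa z})\big).$$
For large $M_1$, this is negative on the left half-line $\{u>0\}$. But Green's formula gives $\int\psi\mathcal Lu=0$, a contradiction. Dividing $\psi_\delta$ by $k_\delta$ gives (4.2). ∎

## 5 Asymptotics of the velocity and proofs of Theorems 1.1 and 1.2

We start from an arbitrary sequence $\delta\to0$ and pass to subsequences freely. Put $\epsilon_L(x)=e^{-\kappa x}+e^{-\kappa(L-x)}$.

**Proposition 5.1 (Pushed case).** *Part 1 of Theorem 1.1 holds.*

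**Proof of Proposition 5.1.** It suffices to show that, along a subsequence, $\gamma/\Gamma(\delta)$ has a limit in $(0,\infty)$, and that this limit is independent of the subsequence when $G\in C^1$. By Lemma 3.3(ii) and dominated convergence,
$$\int\psi_\delta v'\to I:=\int\psi\Phi'>0,\qquad\int|\psi_\delta|v\le C.$$

**Step 1: the case $\mu=\nu=0$.** Here $|R_\delta|\le C\delta v$, and $R_\delta/\delta-\sum b_i^\delta\to0$ pointwise and boundedly. Using (4.1), and then (4.4) with $u=1$, we get
$$\frac\gamma\delta\to\frac1I\int\psi\sum_ib_i=-\frac1I\int\psi\,\mathcal L1=\frac{\Delta'(0)}I=\frac{c^+-c_*}I. \tag{5.1}$$

**Step 2: an ODE on $[0,L]$.** Let $\mu+\nu>0$. From (4.1), (4.2) and Lemma 3.3,
$$I\gamma\sim\nu\delta L\ \text{ if }\mu=0,\qquad I\gamma\sim\delta e^{\lambda_-L}\int e^{-\lambda_-x}g\ \text{ if }\mu>0. \tag{5.2}$$
Since $\delta\le C_\eta e^{-\eta L}$ for every $\eta<\lambda_+$, we have $\gamma L\to0$.

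Put $Z=e^{-\lambda_+x}KU_\delta$. By Lemma 2.3, (3.2) and Lemma 3.3(iv),
$$Z''+(\lambda_+-\lambda_-)Z'=pZ\ \text{ on }[0,L],\qquad|p|\le C(\epsilon_L+\gamma).$$
The Cauchy data at $0$ are bounded and $\int_0^L|p|\le C$. Variation of constants and Gronwall's lemma give $Z\le C$. After decreasing $\kappa$, they then give $|Z'|\le C(\epsilon_L+\gamma)$. The bound on $Z(L)$ means that $\delta e^{\lambda_+L}\ge1/C$.

It follows that $L\sim|\ln\delta|/\lambda_+$. If $\mu=0$, we conclude that $\gamma/\Gamma(\delta)\to\nu/(\lambda_+I)$.

**Step 3: the case $\mu>0$.** Let $(\delta e^{\lambda_+L})^{-1}\to t\in[0,\infty)$. For fixed $x>0$ we have $|Z(x)-Z(L-x)|\le Ce^{-\kappa x}+o(1)$. In the limit,
$$\big|e^{-\lambda_+x}KU(x)-t\,e^{\lambda_+x}K\Phi(-x)\big|\le Ce^{-\kappa x}.$$
By (3.3), the first term tends to $B/(\lambda_+-\lambda_-)$ as $x\to\infty$. So $t>0$, and $B'=\lim_{x\to\infty}e^{\lambda_+x}K\Phi(-x)$ exists in $(0,\infty)$. Now (5.2) gives
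$$\frac\gamma{\Gamma(\delta)}\to\frac1I\left(\frac{(\lambda_+-\lambda_-)B'}B\right)^{\lambda_-/\lambda_+}\int e^{-\lambda_-x}g.$$

This expression is unchanged when $U$ is translated. It remains to show that $U$ is unique up to translation. By (3.3) and Lemma 2.2 after reflection, $U=e^{\lambda_+x}(k+O(e^{-\kappa x}))$ at $+\infty$, with $k>0$. Translate two limits so that they have the same $k$. Their difference $u$ satisfies $\mathcal L_0u\le0$ where $u>0$. It is $o(e^{\eta x})$ at both ends, for $\eta$ slightly below $\lambda_+$. Lemma 2.1(ii) gives $u\le0$, and by symmetry $u=0$. ∎

**Proposition 5.2 (Pulled case).** *Part 2 of Theorem 1.1 holds.*

**Proof of Proposition 5.2.** Write $\lambda=\lambda_*$ and $P''=P''(\lambda_*)$, and let $v\to\Phi$. At velocity $c=c^+-\gamma$, the double zero splits into $\alpha\pm i\omega$, with
$$\omega^2\sim2\lambda\gamma/P'',\qquad\alpha=\lambda+O(\gamma). \tag{5.3}$$
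We use $K_c$ with these zeros. Its kernel converges to that of $K$.

**Step 1: a sine profile.** Put
$$\tau=\delta e^{\alpha L},\qquad Z(x)=e^{-\alpha x}K_cU_\delta(x),\qquad\tilde Z(x)=e^{\alpha x}K_cv(-x)=\tau Z(L-x).$$
Both $Z$ and $\tilde Z$ are positive, with bounded Cauchy data at $0$, and $Z(0),\tilde Z(0)\ge1/C$. On $[0,L]$, each solves an equation $Z''+\omega^2Z=pZ$ with $|p|\le C\epsilon_L$. Thus
$$Z(x)=Z(0)\cos\omega x+Z'(0)\frac{\sin\omega x}\omega+\int_0^x\frac{\sin\omega(x-s)}\omega\,p(s)Z(s)\,ds.$$
For $0\le s\le x\le L$ we have
$$\frac{(x-s)(1+s)}{1+x}\le\min(1+s,L-s),\qquad\int_0^L\min(1+s,L-s)\,\epsilon_L(s)\,ds\le C.$$
Gronwall's lemma therefore gives $Z\le C(1+x)$.

Next split the integral at $L/2$ and use $|\sin\omega(x-s)-\sin\omega x|\le\omega s$. With the bounded number $B_\delta=Z'(0)+\int_0^{L/2}pZ$, we obtain
$$Z(x)=B_\delta\frac{\sin\omega x}\omega+O\big(1+Le^{-\kappa(L-x)}\big). \tag{5.4}$$
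Letting $\delta\to0$ at fixed $x$ and comparing with (3.3) shows that $B_\delta\to B>0$.

The same estimates hold for $\tilde Z$, with constants $\tilde B_\delta\to\tilde B\ge0$, and
$$e^{\lambda x}K\Phi(-x)=\tilde Bx+O(1)\qquad\text{for }x\ge0.$$
So $\tilde B=0$ exactly when $\Phi$ is steep.

From $\tilde Z(0)=\tau Z(L)$ and $\tilde Z(L)=\tau Z(0)$ we get
$$(CL)^{-1}\le\tau\le CL,\qquad\text{hence}\qquad L\sim|\ln\delta|/\lambda. \tag{5.5}$$
Since $Z>0$, (5.4) forces $\limsup\omega L\le\pi$. Let $\omega L\to\Theta\in[0,\pi]$. For $0<t<1$,
$$\frac{Z(tL)}L\to B\frac{\sin\Theta t}\Theta,\qquad\frac{\tilde Z(tL)}L\to\tilde B\frac{\sin\Theta t}\Theta, \tag{5.6}$$
where $\sin(\Theta t)/\Theta$ means $t$ if $\Theta=0$. By (5.3) and (5.5), it only remains to identify $\Theta$.

**Step 2: no critical wave is steep.** Then $\tilde B>0$. Taking $t=1/2$ in (5.6) gives $\tau\to\tilde B/B$. Hence $\sin(\Theta t)/\Theta$ is invariant under $t\mapsto1-t$, which forces $\Theta=\pi$.

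**Step 3: a steep wave exists.** We evaluate both sides of (4.1). Since $\gamma=O(L^{-2})$, we have $(\alpha-\lambda)L\to0$. The function $e^{-\lambda z}v$ is at most $C\tau L$ on $[-L,0]$, and at most $C\tau e^{\kappa(z+L)}$ for $z\le-L$. By (4.2), (5.5) and dominated convergence,
$$\int\psi_\delta R_\delta=\tau(B+o(1))+O(\delta\tau L^2)=\tau(B+o(1)).$$
The same bounds and an integration by parts give
$$\int\psi_\delta v'=\lambda\int_{-\infty}^0e^{-\lambda z}v+O(\tau L).$$
Since $Ke^{\lambda z}=\frac12P''e^{\lambda z}$, Fubini's theorem gives
$$\Big(\frac{P''}2+o(1)\Big)\int_{-\infty}^0e^{-\lambda z}v=\int_{-\infty}^0e^{-\lambda z}K_cv+O(1)=\tau\int_0^LZ+o(\tau L^2).$$
With (5.3) and (5.6), we conclude that
$$\frac\gamma\tau\int\psi_\delta v'\to\Theta^2B\int_0^1\frac{\sin\Theta t}\Theta\,dt=B(1-\cos\Theta).$$
So (4.1) gives $\cos\Theta=0$, that is, $\Theta=\pi/2$. ∎

**Proof of Theorem 1.1.** Combine Lemma 3.2 with Propositions 5.1 and 5.2. ∎

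**Proof of Theorem 1.2.** Here $\mu=\nu=0$ and $\delta\sim\sqrt{2(\sigma^+-\sigma)/f''(0)}$. If (C) holds, then $c^+>c_*$ by Lemma 3.2, and the result is (5.1).

Suppose (C) fails, so that $a_i=0$ whenever $r_i>0$. Then $c_*\le0<c^+$ and $\Delta>0$ on $(0,\infty)$. We repeat the proof of (5.1) with $\lambda_-=0$ and $\lambda_+=\bar\lambda=\infty$.

Lemma 3.1 is no longer available. However, the proof of Lemma 3.3(ii) with $y=-M$, using $v\le1$, still gives $v\le C_\eta e^{\eta z}$. Since $F\in C^2$, we may linearize $F(v[z])-F(\Phi[z])$ on all of $\mathbb R$ in (4.3). Then $v'$ and $R_\delta/\delta$ are $O(\min(1,e^{\eta z}))$, which is all that the passages to the limit require.

The only other use of (C) was $\Phi'>0$. By Lemma 2.1(i), either this still holds, or there is $z_0<0$ with $\Phi=0$ on $(-\infty,z_0]$ and $\Phi'>0$ on $(z_0,\infty)$. The latter case needs two changes.

**Uniqueness.** In Lemma 4.1 the ordering is automatic on $(-\infty,z_0]$, so the graphs touch at a point of $[z_0,\infty)$. They coincide to the left of that point. Hence the zero set of $\tilde\Phi$ is $(-\infty,z_0+s_*]$. Exchanging the roles gives $s_*+s'=0$ as before.

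**Sign of $\psi$.** Step 4 of Proposition 4.2 now gives $\mathcal L^*\psi_\pm=0$ on $(z_0,\infty)$. So $\psi$ has one sign there, say $\psi\ge0$. Since $F(\Phi[z_0])=0=F(0)$, monotonicity gives $F=0$ on the box $0\le X\le\Phi[z_0]$. Therefore $b_i(z)=0$ when $z<z_0$ and $r_i>0$. For $z<z_0$, the adjoint equation becomes
$$-c^+\psi'=b_0\psi+\sum_{r_i<0}(b_i\psi)(z+|r_i|).$$
Solving it leftwards by the method of steps shows that $\psi\ge0$ everywhere. It also shows that $\psi\not\equiv0$ on $(z_0,\infty)$, so $I>0$.

The rest of the proof of (5.1) is unchanged. ∎

## 6 The velocity near the plateau and proof of Theorem 1.3

In this section we assume only (A) and (B). We write $c(\sigma;r)$ to display the shifts. They may now coincide, since merging the corresponding variables of $F$ preserves (A) and (B).

**Lemma 6.1 (Dependence on the shifts).** *We have $|c(\sigma;r)-c(\sigma;\tilde r)|\le3\Lambda\epsilon$, where $\epsilon=\max|r_i-\tilde r_i|$.*

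**Proof of Lemma 6.1.** Let $\epsilon>0$. Take waves $(c,\phi)$ for $(\sigma,r)$ and $(\tilde c,\tilde\phi)$ for $(\tilde\sigma,\tilde r)$, with $\tilde\sigma>\sigma$. If a velocity vanishes, use the right-continuous profile, which solves the equation everywhere. Since $m_\sigma<m_{\tilde\sigma}$, we can translate so that $\phi\le\tilde\phi$.

Put $d(x,y,t)=\phi(x+ct)-\tilde\phi(x+y+\tilde ct)$. Then $d\le1$, and $d\le0$ for $y\ge(c-\tilde c)t$. Where $d>0$, monotonicity gives
$$\partial_td\le\Lambda\max_id_+(x+r_i,\,y+\tilde r_i-r_i,\,t).$$
So $D(t)=\sup_{x,y}e^{y/\epsilon}d_+$ is locally bounded and satisfies $D(t)\le1+e\Lambda\int_0^tD$. Hence $D(t)\le e^{e\Lambda t}$.

Choose $x_0$ with $\phi(x_0)>m_{\tilde\sigma}$, and take $x=x_0-ct$ and $y=3\Lambda\epsilon t$. Then
$$\phi(x_0)\le\tilde\phi\big(x_0+(3\Lambda\epsilon+\tilde c-c)t\big)+o(1)\quad\text{as }t\to\infty.$$
Thus $c\le\tilde c+3\Lambda\epsilon$. Let $\tilde\sigma\downarrow\sigma$, and then exchange $r$ and $\tilde r$. ∎

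**Proof of Theorem 1.3.** By (1.4), it suffices to treat positive velocities.

**Step 1: proof of (i).** Let $(c_1,\phi_1)$ and $(c_2,\phi_2)$ be waves for $\sigma_1<\sigma_2$, with $c_1>0$, translated so that $\phi_1\le\phi_2$. Put $s=\sigma_2-\sigma_1$ and
$$H(z)=\sup_{n\in\mathbb Z}\phi_1'(z+n\ell).$$
This function is Lipschitz and $\ell$-periodic, and $\int_0^\ell H\le\int_{\mathbb R}\phi_1'=1$. It is positive, because $c_1\phi_1''\ge-\Lambda\phi_1'$ makes $\phi_1'$ positive on a right half-line.

Solve $\dot\xi=c_1+s/H(\xi)$ with $\xi(0)=0$. For $x\in\ell\mathbb Z$, the function $u(t,x)=\phi_1(x+\xi(t))$ satisfies
$$\partial_tu\le c_1\phi_1'(x+\xi)+s=F(u(t,\cdot)[x])+\sigma_2.$$
The comparison principle for this cooperative Lipschitz system on $\ell\mathbb Z$ gives $\phi_1(x+\xi(t))\le\phi_2(x+c_2t)$. Since $\phi_1(+\infty)>\phi_2(-\infty)$, the difference $\xi(t)-c_2t$ is bounded above.

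Thus $c_2\ge\ell/T$, where $T$ is the time $\xi$ needs to advance by $\ell$. The map $H\mapsto H/(c_1H+s)$ is concave and increasing, so Jensen's inequality gives
$$T=\int_0^\ell\frac H{c_1H+s}\le\frac\ell{c_1+\ell s}.$$
Hence $c_2\ge c_1+\ell s$.

**Step 2: approximation of the shifts.** For almost every $r$ and every $p>N$, we claim that for each small $t>0$ there is $\ell$ with
$$\ell\ge\kappa t^{1-1/p},\qquad\max_i\operatorname{dist}(r_i,\ell\mathbb Z)\le t. \tag{6.1}$$
This is clear for $N=1$. For $N\ge2$ and large $Q$, Dirichlet's theorem gives an integer $1\le q\le Q$ with
$$\max_i\operatorname{dist}(qr_i/r_1,\mathbb Z)\le Q^{-1/(N-1)}.$$
By the Borel-Cantelli lemma, for almost every $r$ and every $\epsilon>0$, the left side is at least $\kappa q^{-(1+\epsilon)/(N-1)}$. So $q\ge\kappa Q^{1/(1+\epsilon)}$. The number $\ell=|r_1|/q\ge|r_1|/Q$ then satisfies
$$\max_i\operatorname{dist}(r_i,\ell\mathbb Z)\le CQ^{-\frac1{1+\epsilon}-\frac1{N-1}}\le CQ^{-p/(p-1)}$$
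when $\epsilon$ is small. This proves (6.1).

**Step 3: proof of (ii) and (iii).** Suppose $c(\sigma_1)=s$ and $c(\sigma_2)=2s$, with $s>0$ small. Apply (6.1) with $t=s/(6\Lambda)$ and round the shifts to $\tilde r_i\in\ell\mathbb Z$. By Lemma 6.1,
$$s/2\le c(\sigma_1;\tilde r)\le c(\sigma_2;\tilde r)\le5s/2.$$
Part (i) gives $\sigma_2-\sigma_1\le2s/\ell\le Cs^{1/p}$. Summing over $s=2^{-k}c(\sigma)$, $k\ge1$, yields $\sigma-\max\mathcal Z\le Cc(\sigma)^{1/p}$ near $\mathcal Z$. Away from $\mathcal Z$ this follows from monotonicity.

Part (iii) is Proposition 7.2 below. ∎

## 7 Appendix: two examples

In both examples $F(X)=X_1+X_2-2X_0+f(X_0)$, with $f$ of period $1$ and $f(0)=0$.

**Proposition 7.1 (No rate without (R)).** *Let $r_1=1$ and $r_2=-1$. Let $f$ satisfy (B) and be concave on $[0,1]$ and $C^1$ on $[0,\theta]$, with $f'(0^+)=1$ and $f(u)=1-u$ on $[\theta,1]$. Then, for small $\delta=\sigma^+-\sigma$,*
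$$c^+-c(\sigma)\ge\kappa\big(1-f(\delta)/\delta\big).$$
*The right side can tend to $0$ arbitrarily slowly.*

**Proof of Proposition 7.1.** Let $c_*(\mu)=\inf_{\lambda>0}(\mu+2\cosh\lambda-2)/\lambda$, which has a positive derivative at $\mu=1$. The first case of Lemma 3.2 only uses $f(u)/u\to1$ here, so $c^+\ge c_*(1)$.

Put $\mu_\delta=f(\delta)/\delta$. Then $f(s-\delta)-f(-\delta)\le\mu_\delta s$ on $[0,1]$. Indeed, the left side is nonpositive for $s\le2\delta$, and concavity covers $s\ge2\delta$.

Suppose $c(\sigma)>c_*(\mu_\delta)$, and choose $\eta>0$ with $c(\sigma)\eta>\mu_\delta+2\cosh\eta-2$. As in Lemma 3.3(i), $v=o(e^{\eta z})$ at $-\infty$. Lemma 2.1(ii) on $\mathbb R$ then gives $v\le0$, which is false. So $c(\sigma)\le c_*(\mu_\delta)$, and the inequality follows.

The last assertion holds because $1-f(\delta)/\delta\ge\frac12(1-f'(\delta/2))$. ∎

The second example adapts the piecewise linear computation of [8] to a continuous nonlinearity.

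**Proposition 7.2 (Arbitrarily slow depinning).** *Let $\theta=1/4$, $\chi(u)=\min(4u_+,1)$, and $f(u)=\chi(u)-u$ on $[-3/4,1]$. Take $r_1=1$ and $r_2=-r$. For each $\Omega$, the conclusion of Theorem 1.3(iii) holds for a dense $G_\delta$ set of $r>0$.*

**Proof of Proposition 7.2.** Here $(\sigma^-,\sigma^+)=(-3/4,0)$ and $m_\sigma=\sigma$. By a Neumann series, the equation with $c=0$ is equivalent to
$$\phi(z)=\sigma+\sum_{j,k\ge0}w_{jk}\,\chi(\phi(z+j-kr)),\qquad w_{jk}=\binom{j+k}j3^{-j-k-1}. \tag{7.1}$$
Note that $\sum w_{jk}=1$ and $w_{00}=1/3$. Put $\Pi(r)=\sum_{j>kr}w_{jk}\in(0,2/3)$.

**Step 1: the end of the plateau.** For $\sigma=-\Pi(r)$, the function $\phi=\sigma+\sum w_{jk}\mathbf 1_{\{z+j-kr\ge0\}}$ is at most $0$ for $z<0$ and at least $1/3$ for $z\ge0$. So it solves (7.1), and
$$c(-\Pi(r);r)=0\quad\text{for every }r>0.$$

Conversely, let $r$ be irrational and let $\phi$ be a wave with $c=0$. The numbers $j-kr$ are dense in $\mathbb R$. So (7.1) gives, for $z<z'$ outside a null set,
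$$\phi(z')-\phi(z)>\tfrac13\big(\chi(\phi(z'))-\chi(\phi(z))\big).$$
Since $\chi$ has slope $4$ on $[0,1/4]$, the two values cannot both lie in that interval. After a translation, $\chi(\phi)=\mathbf 1_{\{z>0\}}$ almost everywhere. Then $0\ge\phi(0^-)=\sigma+\Pi(r)$. Thus $\sigma_0=\max\mathcal Z=-\Pi(r)$.

**Step 2: choice of $r$.** By Baire's theorem, a dense $G_\delta$ set of irrational $r$ admits infinitely many fractions $j_n/k_n$ with
$$0<3\Lambda(j_n/k_n-r)<\min\big(\Omega(w_{j_nk_n}),\,1/k_n\big).$$
Put $\sigma_n=-\Pi(j_n/k_n)$. Then $\sigma_n-\sigma_0\ge w_{j_nk_n}$. Also $\sigma_n\to\sigma_0$, because $\Pi$ is right-continuous. Since $c(\sigma_n;j_n/k_n)=0$, Lemma 6.1 gives
$$c(\sigma_n;r)\le3\Lambda(j_n/k_n-r)\le\Omega(\sigma_n-\sigma_0).\qquad∎$$
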